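\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Global regularity of radial solutions to the two-dimensional Kuramoto--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether solutions of the two-dimensional Kuramoto--Sivashinsky equation, $u_t+\Delta^2u+\Delta u=|\nabla u|^2$, can become singular in finite time. Even for radial solutions, global regularity for large data has been available only on annuli, that is when the centre of symmetry is removed from the domain. We settle the radial case. Every radial $u_0\in H^1$ gives rise to a global smooth solution, both on the whole plane and on a disc of arbitrary radius with Neumann boundary conditions. On a disc we also obtain an absorbing ball for $\nabla u$ in $L^2$.
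\end{abstract}

\section{Introduction}
We are concerned with the Kuramoto--Sivashinsky equation (KSE)
\begin{equation}\label{KSE}
u_t+\Delta^2u+\Delta u=|\nabla u|^2
\end{equation}
on $\Omega:=\{x\in\RR^2 : |x|<L\}$, where $L\in(0,\infty]$. If $L<\infty$ we impose the Neumann conditions
\begin{equation}\label{BC}
\p_\nu u=\p_\nu\Delta u=0\quad\text{ on }\p\Omega .
\end{equation}
The function $\varphi=-2u$ satisfies the more familiar form $\varphi_t+\Delta^2\varphi+\Delta\varphi+\frac12|\nabla\varphi|^2=0$, which was derived by \cite{KT} for the phase of chemical oscillations and by \cite{Siv} for the position of a flame front.

In one dimension the nonlinear term drops out of the $L^2$ estimate for $u_x$. As a result solutions are global, and on a periodic interval their derivatives are eventually bounded independently of the data, see \cite{NST}, \cite{Tadmor}, \cite{CEES} and \cite{Goodman}. In two dimensions the same estimate contains the term $\int\Delta u\,|\nabla u|^2$, which has no sign. There is no maximum principle either, and global regularity is a long-standing open problem. It has been proved for restricted classes of data on thin domains (\citealp{ST}; \citealp{Molinet}; \citealp{BKRZ}), for small data when there are no linearly growing modes \citep{AM}, and after adding a suitable advection term \citep{FM}. Conditional regularity criteria can be found in \cite{LRY}.

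The work closest to ours is due to \cite{BBT}. They showed that radial solutions of arbitrary size are globally regular on an annulus $\{0<L_0<|x|<L\}$ with Neumann conditions. The long-time behaviour of these solutions was studied by \cite{DS}. The reason why symmetry helps is that $v:=\p_ru$ satisfies an equation with the one-dimensional nonlinearity $\p_rv^2$. This term disappears from the estimate for
\begin{equation}\label{1Denergy}
\int v^2\dd r=\frac1{2\pi}\int\frac{|\nabla u|^2}{|x|}\dd x .
\end{equation}
However, in this estimate the biharmonic term contributes
\begin{equation}\label{badform}
\int\left(v_{rr}^2-\frac32\,\frac{v^2}{r^4}\right)\dd r .
\end{equation}
On an annulus the negative term is of lower order. Near the origin it is not, and \eqref{badform} is unbounded from below on the unit sphere of $L^2(\dd r)$, because $3/2$ exceeds the sharp constant $9/16$ in Rellich's inequality. To our knowledge it has remained open whether a radial solution can become singular at its centre.

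In this article we prove that it cannot. Namely, for every $L\in(0,\infty]$ and every radial $u_0\in H^1(\Omega)$, the solution of \eqref{KSE}--\eqref{BC} is smooth for all $t>0$, see Theorem \ref{thm_global}. If $L<\infty$ then moreover
\[
\limsup_{t\to\infty}\|\nabla u(t)\|_{L^2(\Omega)}\leq C(L),
\]
see Theorem \ref{thm_absorbing}. There is no restriction on the size of $u_0$ or on the number of unstable modes. We do not resolve the problem without symmetry.

Part of our proof resembles the argument by which \cite{Ozanski}, following \cite{Takahashi}, established the local Serrin condition for another fourth order equation, the surface growth model. One localises to a region so small that a scale-invariant norm of the gradient lies below a fixed threshold, and there one absorbs the nonlinear term into the linear biharmonic estimate. Our absorption takes place on a ball $\{|x|<\ep\}$. Inside the ball we work with the usual energy $\int|\nabla u|^2\dd x$, for which the biharmonic term is positive, and we absorb the nonlinearity. Outside the ball we work with \eqref{1Denergy}, so that there is no nonlinearity to absorb.

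Two further ingredients turn this into an unconditional estimate. First, the negative term in \eqref{badform} is still present for $r>\ep$. We compensate for it by adding to the energy a term that is linear in $v$, as in the background flow method of \cite{NST}. Secondly, we have no Serrin-type hypothesis from which to obtain the radius $\ep$. Instead we choose it, at each time, by maximising the resulting functional over $\ep$. The first order condition for this maximum says that a scale-invariant local norm of $\nabla u$ is exactly at the threshold. Thus the solution is small enough for the nonlinearity to be absorbed, and also large enough for the dissipation to dominate the error caused by the linear term. Letting the solution select the background from a family of translates goes back to \cite{CEES} and \cite{Goodman}, and examining only the worst scale is reminiscent of \cite{KNV}. The maximisation over dilations and the inequality behind it (Proposition \ref{prop_key}) appear to be new.

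The article is organised as follows. Section \ref{sec_prelims} contains the local theory (Section \ref{sec_local}), the equation for $v$ (Section \ref{sec_radial}) and the definition of our weights (Section \ref{sec_weights}). In Section \ref{sec_main} we first prove the key inequality (Section \ref{sec_key}), and then we deduce global regularity (Section \ref{sec_global}) and the existence of an absorbing ball (Section \ref{sec_absorbing}).

\section{Preliminaries}\label{sec_prelims}
We write $r=|x|$ and $\|\cdot\|:=\|\cdot\|_{L^2(\Omega)}$. Function spaces are over $\Omega$ unless an interval is indicated, in which case the measure is $\dd r$. The letter $C$ denotes positive constants that depend only on $L$.

\subsection{Local solutions}\label{sec_local}
For $\alpha\geq0$ let $X^\alpha$ be the domain of $(1-\Delta)^{\alpha/2}$ in $L^2$, with the Neumann condition if $L<\infty$, and let $X^{-\alpha}$ be its dual. Then $X^1=H^1$ and $X^{3/2}\subset L^\infty$, so that $L^1\subset X^{-3/2}$. Let $S(t):=\e^{-t(\Delta^2+\Delta)}$. Since $\lambda^2-\lambda\geq(1+\lambda)^2/4-1$, the spectral theorem gives
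\[
\|S(t)g\|_{X^{\alpha+\beta}}\leq C_\beta\,\e^t\,t^{-\beta/4}\|g\|_{X^\alpha},\qquad\beta\geq0 .
\]
In particular
\begin{equation}\label{smoothing}
\|S(t)g\|_{H^1}\leq C\e^t\,t^{-5/8}\|g\|_{L^1}.
\end{equation}

\begin{definition}[Solution of the KSE]
A function $u\in C([0,T);H^1)$ is a \emph{solution} with initial condition $u_0$ if
\begin{equation}\label{duhamel}
u(t)=S(t)u_0+\int_0^tS(t-\tau)|\nabla u(\tau)|^2\dd\tau\qquad\text{ for }t\in[0,T).
\end{equation}
\end{definition}

The following facts are standard.

\begin{lemma}[Local theory]\label{lem_local}
For each $u_0\in H^1$ there is a unique solution on a maximal interval $[0,T_*)$, and it is radial if $u_0$ is. It belongs to $C^\infty((0,T_*);H^k)$ for every $k$ and satisfies \eqref{KSE}--\eqref{BC} classically for $t>0$. If $T_*<\infty$ then $\sup_{t<T_*}\|\nabla u(t)\|=\infty$.
\end{lemma}
\begin{proof}
By \eqref{smoothing}, the contraction principle gives a unique solution on a time interval whose length depends only on $\|u_0\|_{H^1}$. Uniqueness implies that radial symmetry is preserved. If $T_*<\infty$ and $\|\nabla u(t)\|$ is bounded, then \eqref{smoothing} and \eqref{duhamel} bound $\|u(t)\|_{H^1}$, and so the solution continues past $T_*$.

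The map $u\mapsto|\nabla u|^2$ is smooth from $X^1$ to $X^{-3/2}$. Hence $u\in C^\infty((0,T_*);X^1)$, see Sections 3.3--3.4 in \cite{Henry}. From
\[
(\Delta^2+\Delta+1)u=|\nabla u|^2+u-u_t
\]
we find that $u$ is smooth in time with values in $X^{5/2}$, and then in $X^4$. Repeated use of elliptic regularity for the Neumann problem gives the same in every $H^k$.
\end{proof}

\subsection{The radial equation}\label{sec_radial}
Let $u$ be a radial solution and let $v:=\p_ru$. For $t>0$ this is the restriction of a smooth odd function of $r$. We have $\p_r\Delta u=\cL v$, where
\[
\cL:=\p_r^2+\frac1r\p_r-\frac1{r^2},
\]
and so
\begin{equation}\label{eq_v}
v_t+\cL^2v+\cL v=\p_rv^2\qquad\text{ for }r\in(0,L).
\end{equation}
If $L<\infty$ then $v=\cL v=0$ at $r=L$. If $L=\infty$ then $v$ and its derivatives decay at infinity, by Lemma \ref{lem_local}.

Since $\cL^2=\p_r^4+2r^{-1}\p_r^3-3r^{-2}\p_r^2+3r^{-3}\p_r-3r^{-4}$, every smooth function $v$ satisfies
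\begin{equation}\label{pointwise}
v\,\cL^2v=v_{rr}^2-\frac{3v^2}{2r^4}+\p_r\left(vv_{rrr}-v_rv_{rr}+\frac{2vv_{rr}-v_r^2}{r}-\frac{vv_r}{r^2}+\frac{v^2}{2r^3}\right).
\end{equation}
Where $v=0$ the last bracket equals $-v_r\cL v$. For our solution it therefore vanishes at $r=L$.

We denote by $K=K(t)$ the $C^{1/2}$ norm of $v(t)$ on $[0,L)$. The embedding $H^2\subset C^{1/2}$ and elliptic regularity give
\begin{equation}\label{holder}
K^2\leq C\|\nabla u\|_{H^2}^2\leq C\int_0^Lr\left(|\cL v|^2+v^2\right)\dd r .
\end{equation}
If $L<\infty$ the term $v^2$ can be omitted. Indeed, $\Delta u$ then has zero mean, and so $\|\nabla u\|_{H^2}\leq C\|\Delta u\|_{H^1}\leq C\|\nabla\Delta u\|$.

\subsection{The weights}\label{sec_weights}
Let
\[
\omega(r):=\begin{cases}(3r-r^3)/2&r\leq1,\\ 1&r\geq1,\end{cases}
\qquad\quad
\phi(r):=\begin{cases}10r^4-14r^2&r\leq1,\\ -4r^{-3}&r\geq1.\end{cases}
\]
Both functions are $C^1$ and piecewise smooth. Moreover $\min(r,1)\leq\omega\leq1$ and $\int_0^\infty\phi^2/\omega\dd r<\infty$. They are related by
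\begin{equation}\label{relation}
3\phi+r\p_r\phi=-\frac{140}3\,r^2\p_r\omega .
\end{equation}
We will also use the probability measure
\begin{equation}\label{def_mu}
{\rm d}\mu:=8r^3\p_r\omega\dd r=12r^3(1-r^2)\dd r\qquad\text{ on }(0,1).
\end{equation}
The principal part of \eqref{eq_v}, namely $v_t+\cL^2v=\p_rv^2$, is invariant under the scaling $v\mapsto\ep^3v(\ep r,\ep^4t)$. Accordingly we set
\[
\omega^\ep(r):=\omega(r/\ep),\qquad\phi^\ep(r):=\ep^{-3}\phi(r/\ep).
\]
For $r\geq\ep$ we have $\omega^\ep=1$ and $\phi^\ep=-4r^{-3}$, independently of $\ep$. Also
\begin{equation}\label{phi_norm}
\int_0^\infty\frac{(\phi^\ep)^2}{\omega^\ep}\dd r=C\ep^{-5}.
\end{equation}

\section{Proof of the main result}\label{sec_main}
Up to a cutoff at large $r$, the quantity that we will control is
\[
\sup_\ep\left\{\int\left(\omega^\ep v^2+\phi^\ep v\right)\dd r-\frac{100}3\,\ep^{-5}\right\}.
\]
For $\ep=1$, the principal part of \eqref{eq_v} makes the integral decrease at the rate $2\cD(v)$, where
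\[
\cD(V):=\int_0^\infty\left(\omega V+\frac12\phi\right)\left(\cL^2V-\p_rV^2\right)\dd r .
\]
The functional $\cD$ has a linear, a quadratic and a cubic part, and it takes both signs. We show that it is positive whenever $\ep=1$ is a critical point of the expression being maximised.

\subsection{The estimate at unit scale}\label{sec_key}
\begin{proposition}[Absorption at the threshold]\label{prop_key}
There exists $\gamma\in(0,1)$ with the following property. Let $V\in C_0^\infty(\RR)$ be odd, and suppose that $f:=V/r$ satisfies
\begin{equation}\label{threshold}
\left\|f-\frac{70}3\right\|_{L^2(\mu)}\leq\frac{130}3 .
\end{equation}
Then
\begin{equation}\label{key}
\cD(V)\geq\gamma\int_0^\infty\omega|\cL V|^2\dd r+\int f^2\dd\mu-300 .
\end{equation}
If equality holds in \eqref{threshold} then $\int f^2\dd\mu-300\geq100$.
\end{proposition}
\begin{proof}
The last claim follows from the triangle inequality, which gives $\|f\|_{L^2(\mu)}\geq20$. We prove \eqref{key} in four steps.

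\bigskip\noindent
\emph{Step 1.} Pass to the logarithmic variable.

\medskip
Let $\xi:=\log r$ and $s:=r^2=\e^{2\xi}$. Throughout this proof a prime denotes $\p_\xi=r\p_r$, so that $s'=2s$. Since $f$ is a smooth even function of $r$, it is bounded, and its $\xi$-derivatives are $O(s)$ as $\xi\to-\infty$. Thus no boundary terms at $\xi=\pm\infty$ arise below. We have
\begin{equation}\label{L_in_xi}
\cL V=r^{-1}(f''+2f'),\qquad\cL^2V=r^{-3}(f''''-4f'').
\end{equation}
Moreover, by \eqref{def_mu},
\[
-\int_0^\infty\omega V\p_rV^2\dd r=\frac23\int_0^\infty V^3\p_r\omega\dd r=\frac1{12}\int f^3\dd\mu .
\]
Therefore
\begin{equation}\label{splitting}
\cD(V)=\cQ+\ell+\frac1{12}\int f^3\dd\mu,
\end{equation}
where
\[
\cQ:=\int_\RR\left(\rho f(f''''-4f'')+\psi(f^2+ff')\right)\dd\xi,\qquad
\ell:=-\frac12\int_\RR\chi(f''''-4f'')\dd\xi .
\]
Here $\rho:=\omega/r$, $\psi:=-r^2\phi$ and $\chi:=-\phi/r^2$ are the $C^1$ functions
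\[
\begin{array}{llll}
\rho=(3-s)/2,\quad&\psi=14s^2-10s^3,\quad&\chi=14-10s\quad&\text{ for }\xi\leq0,\\[2pt]
\rho=\e^{-\xi},&\psi=4\e^{-\xi},&\chi=4\e^{-5\xi}&\text{ for }\xi\geq0 .
\end{array}
\]
We denote by $a$ and $b$ the values of $f$ and $f'$ at $\xi=0$, and we set
\[
G:=\int_{-\infty}^0(f')^2\dd\xi,\qquad w:=f''+\frac32f'+\frac65f,\qquad W:=\left(\int_0^\infty\e^{-\xi}w^2\dd\xi\right)^{1/2}.
\]

\bigskip\noindent
\emph{Step 2.} Show that
\begin{equation}\label{Q_bound}
\cQ\geq\frac83\int f^2\dd\mu+\frac54G+\frac15a^2+\frac{11}5b^2+W^2+P,
\end{equation}
where
\[
P:=\frac15\int_{-\infty}^0(f'')^2\dd\xi+\int_0^\infty\e^{-\xi}\left(\frac{13}{20}(f')^2+\frac3{50}f^2\right)\dd\xi .
\]

Integration by parts gives
\[
\cQ=\int_\RR\left(\rho(f'')^2+(4\rho-\rho'')(f')^2+\rho''ff''+(4\rho'+\psi)ff'+\psi f^2\right)\dd\xi .
\]
Let $\cQ_+$ and $\cQ_-$ be the parts of this integral over $\xi>0$ and $\xi<0$.

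For $\xi>0$ the integrand is $\e^{-\xi}((f'')^2+3(f')^2+ff''+4f^2)$. Let $Z:=\frac32(f')^2+\frac75ff'+\frac52f^2$. Expanding $w^2$ we see that
\[
(f'')^2+3(f')^2+ff''+4f^2=w^2+\frac{13}{20}(f')^2+\frac3{50}f^2+Z-Z' .
\]
As $\e^{-\xi}(Z-Z')=-(\e^{-\xi}Z)'$, this gives
\begin{equation}\label{Qplus}
\cQ_+=W^2+\int_0^\infty\e^{-\xi}\left(\frac{13}{20}(f')^2+\frac3{50}f^2\right)\dd\xi+\frac32b^2+\frac75ab+\frac52a^2 .
\end{equation}

For $\xi<0$ we have $4\rho-\rho''=6$, as well as
\[
\rho''ff''+4\rho'ff'=2s(f')^2-(2sff')',\qquad
\psi(f^2+ff')=(20s^3-14s^2)f^2+\frac12(\psi f^2)' .
\]
Hence
\begin{equation}\label{Qminus}
\cQ_-=\int_{-\infty}^0\left(\rho(f'')^2+(6+2s)(f')^2+(20s^3-14s^2)f^2\right)\dd\xi-2ab+2a^2 .
\end{equation}
The boundary terms in \eqref{Qplus} and \eqref{Qminus} add up to
\begin{equation}\label{boundary}
\frac92a^2-\frac35ab+\frac32b^2\geq4a^2+\frac15a^2+\frac65b^2 .
\end{equation}

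We now split the coefficient of $(f')^2$ in \eqref{Qminus} as $6+2s=\frac54+\frac54+(\frac72+2s)$. The first part gives the term $\frac54G$ in \eqref{Q_bound}. For the second part we use $\rho\geq1$ and $\frac45(f'')^2+\frac54(f')^2\geq2f'f''$ to get
\begin{equation}\label{trace}
\int_{-\infty}^0\left(\rho(f'')^2+\frac54(f')^2\right)\dd\xi\geq b^2+\frac15\int_{-\infty}^0(f'')^2\dd\xi .
\end{equation}
For the third part let $m:=s^2(3-2s)$. Then ${\rm d}\mu=12s^2(1-s)\dd\xi=m'\dd\xi$ and $a^2=\int_{-\infty}^0(mf^2)'\dd\xi$. Writing $\kappa:=4s(3-2s)$, we obtain
\begin{equation}\label{riccati}
\begin{split}
4a^2&+\int_{-\infty}^0\left(\Big(\frac72+2s\Big)(f')^2+(20s^3-14s^2)f^2\right)\dd\xi\\
&=\frac83\int f^2\dd\mu+\int_{-\infty}^0\left(\Big(\frac72+2s\Big)(f')^2+2\kappa\,(sf)f'+(2+4s)(sf)^2\right)\dd\xi .
\end{split}
\end{equation}
The last integrand is nonnegative, because $\kappa\geq0$ and both diagonal coefficients are at least $\kappa$:
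\[
\frac72+2s-\kappa=8\Big(s-\frac58\Big)^2+\frac38,\qquad 2+4s-\kappa=2(2s-1)^2 .
\]
Combining \eqref{Qplus}--\eqref{riccati} gives \eqref{Q_bound}.

\bigskip\noindent
\emph{Step 3.} Show that
\begin{equation}\label{l_bound}
|\ell|\leq\frac15a^2+\frac{11}5b^2+\frac9{10}W^2+300 .
\end{equation}

The function $\chi''-4\chi$ equals $-56$ for $\xi<0$ and $84\e^{-5\xi}$ for $\xi>0$. Integrating by parts twice we find
\[
\ell=-\frac12\int_\RR(\chi''-4\chi)f''\dd\xi=28b-42\int_0^\infty\e^{-5\xi}f''\dd\xi .
\]
Let $I:=\int_0^\infty\e^{-5\xi}f\dd\xi$ and $J:=\int_0^\infty\e^{-5\xi}w\dd\xi$. Then
\[
\int_0^\infty\e^{-5\xi}f'\dd\xi=5I-a,\qquad\int_0^\infty\e^{-5\xi}f''\dd\xi=25I-5a-b,
\]
and so $J=\frac{337}{10}I-\frac{13}2a-b$. Eliminating $I$ yields
\[
\ell=\frac{2520\,a+13090\,b-10500\,J}{337}.
\]
The Cauchy--Schwarz inequality gives $|J|\leq W/3$, and thus $|\ell|\leq8|a|+39|b|+11W$. Now \eqref{l_bound} follows from
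\[
8|a|\leq\frac15a^2+80,\qquad39|b|\leq\frac{11}5b^2+173,\qquad11W\leq\frac9{10}W^2+34 .
\]

\bigskip\noindent
\emph{Step 4.} Absorb the cubic term.

\medskip
Write $f=\overline f+h$, where $\overline f:=\int f\dd\mu$, and let $\sigma^2:=\int h^2\dd\mu$. The assumption \eqref{threshold} reads $(\overline f-70/3)^2+\sigma^2\leq(130/3)^2$. Hence
\[
\overline f\geq-20\qquad\text{ and }\qquad\sigma\leq\frac{130}3 .
\]
Since $|\int h^3\dd\mu|\leq\sigma(\int h^4\dd\mu)^{1/2}$ and $\int f^2\dd\mu=\overline f^{\,2}+\sigma^2$, it follows that
\begin{equation}\label{cubic1}
\int f^3\dd\mu=\overline f^{\,3}+3\overline f\sigma^2+\int h^3\dd\mu
\geq-20\int f^2\dd\mu-40\sigma^2-\frac{130}3\left(\int h^4\dd\mu\right)^{1/2}.
\end{equation}
In the variable $\xi$ the measure $\mu$ has density $12(\e^{4\xi}-\e^{6\xi})$ on $(-\infty,0)$, with mean $-5/12$ and variance $13/144$. For $\xi,\eta\leq0$ we have $|f(\xi)-f(\eta)|^2\leq|\xi-\eta|\,G$, and so
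\[
3\sigma^4+\int h^4\dd\mu=\frac12\iint|f(\xi)-f(\eta)|^4\dd\mu(\xi)\dd\mu(\eta)\leq\frac{13}{144}\,G^2 .
\]
Thus, by the Cauchy--Schwarz inequality in $\RR^2$,
\[
40\sigma^2+\frac{130}3\left(\int h^4\dd\mu\right)^{1/2}
\leq\left(\frac{1600}3+\frac{16900}9\right)^{1/2}\frac{\sqrt{13}}{12}\,G=\frac{\sqrt{282100}}{36}\,G\leq14.76\,G .
\]
Inserting this into \eqref{cubic1} gives
\begin{equation}\label{cubic2}
\frac1{12}\int f^3\dd\mu\geq-\frac53\int f^2\dd\mu-1.23\,G .
\end{equation}
From \eqref{splitting}, \eqref{Q_bound}, \eqref{l_bound} and \eqref{cubic2} we conclude that
\[
\cD(V)\geq\int f^2\dd\mu-300+\frac1{50}G+\frac1{10}W^2+P .
\]
On each half-line the last three terms give the integral of a fixed positive definite quadratic form against a weight comparable to $\rho$. The form is in $(f',f'')$ for $\xi<0$ and in $(f,f',f'')$ for $\xi>0$. These terms therefore bound from above a fixed positive multiple of
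\[
\int_\RR\rho\,(f''+2f')^2\dd\xi=\int_0^\infty\omega|\cL V|^2\dd r,
\]
see \eqref{L_in_xi}. This proves \eqref{key}.
\end{proof}

\subsection{Global regularity}\label{sec_global}
\begin{theorem}[Global regularity of radial solutions]\label{thm_global}
Let $L\in(0,\infty]$ and let $u_0\in H^1(\Omega)$ be radial. Then the solution of \eqref{KSE}--\eqref{BC} with initial condition $u_0$ exists for all times, and $u\in C^\infty(\overline\Omega\times(0,\infty))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_local} it suffices to show that $\|\nabla u(t)\|$ cannot become unbounded in finite time. Let $r_0:=\min(1,L/3)$. Fix a smooth function $\zeta\colon[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,r_0]$ and $\zeta=0$ on $[2r_0,\infty)$. For $\ep\in(0,r_0]$ and $t\in(0,T_*)$ let
\[
E(\ep,t):=\int_0^L\omega^\ep v^2\dd r,\qquad H(\ep,t):=\int_0^L\omega^\ep|\cL v|^2\dd r,
\]
and
\[
F(\ep,t):=E(\ep,t)+\int_0^L\phi^\ep\zeta v\dd r-\frac{100}3\,\ep^{-5}.
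\]
By \eqref{phi_norm} the middle term is at most $C\ep^{-5/2}E^{1/2}$ in absolute value. In particular
\begin{equation}\label{F_vs_E}
\frac12E-C\ep^{-5}\leq F\leq\frac32E+C\ep^{-5}.
\end{equation}
Note also that $\omega^\ep\geq\min(r,1)$, since $\ep\leq1$.

\bigskip\noindent
\emph{Step 1.} Choose the scale.

\medskip
Let
\[
\Phi(t):=\sup_{0<\ep\leq r_0}F(\ep,t).
\]
The function $F$ is $C^1$. On each compact subinterval of $(0,T_*)$ the quantity $E\leq\int_0^Lv^2\dd r$ is bounded, and so $F(\ep,t)\to-\infty$ uniformly as $\ep\to0$. Hence, for such times, the supremum is attained in a fixed compact subset of $(0,r_0]$, and $\Phi$ is locally Lipschitz. Suppose that $\Phi$ is differentiable at $t$ and that $\ep$ is a maximiser at this time. Then $\Phi-F(\ep,\cdot)$ has a minimum at $t$, and so
\begin{equation}\label{envelope}
\frac{\rm d}{{\rm d}t}\Phi(t)=\p_tF(\ep,t).
\end{equation}
No regularity of the maximiser as a function of time is needed.

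Fix such $t$ and $\ep$, and let
\[
\widetilde v:=\zeta v(t),\qquad V(r):=\ep^3\,\widetilde v(\ep r),\qquad f:=V/r .
\]
The functions $\p_\ep\omega^\ep$ and $\p_\ep\phi^\ep$ are supported in $[0,\ep]$, where $\widetilde v=v$. Using \eqref{relation} and \eqref{def_mu} we obtain
\[
\begin{split}
\ep^6\p_\ep F&=-\int_0^1r\p_r\omega\,V^2\dd r-\int_0^1(3\phi+r\p_r\phi)V\dd r+\frac{500}3\\
&=\frac{500}3-\frac18\int\left(f^2-\frac{140}3f\right)\dd\mu
=\frac18\left[\left(\frac{130}3\right)^2-\left\|f-\frac{70}3\right\|_{L^2(\mu)}^2\right].
\end{split}
\]
At a maximiser $\p_\ep F\geq0$, with equality if $\ep<r_0$. In other words \eqref{threshold} holds, with equality unless $\ep=r_0$. In both cases Proposition \ref{prop_key} gives
\begin{equation}\label{key_scaled}
\ep^{-9}\cD(V)\geq\gamma\int_0^L\omega^\ep|\cL\widetilde v|^2\dd r+100\,\ep^{-9}-400\,r_0^{-9}.
\end{equation}

\bigskip\noindent
\emph{Step 2.} Show that, for almost every $t$,
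\begin{equation}\label{main_ineq}
\frac{\rm d}{{\rm d}t}\Phi\leq-\gamma H-\ep^{-9}+C_1(E+1),
\end{equation}
where $E$ and $H$ are evaluated at the maximiser $\ep$, and $C_1$ depends only on $L$.

\medskip
By \eqref{eq_v} we have $-\frac12\p_tF=I_1+I_2$, where
\[
I_1:=\int_0^L\Big(\omega^\ep v+\frac12\phi^\ep\zeta\Big)\left(\cL^2v-\p_rv^2\right)\dd r,\qquad
I_2:=\int_0^L\Big(\omega^\ep v+\frac12\phi^\ep\zeta\Big)\cL v\dd r .
\]
We will write $\cR$ for any quantity that is bounded in absolute value by
\[
C\left(1+\|v\|_{H^1(r_0,L)}\|v\|_{H^2(r_0,L)}\right).
\]
On $(r_0,L)$ we have $\omega^\ep=1$ and $v_{rr}=\cL v-v_r/r+v/r^2$. Hence the interpolation inequality $\|v\|_{H^1}^2\leq C\|v\|_{L^2}\|v\|_{H^2}$ on this interval gives $\|v\|_{H^2(r_0,L)}^2\leq C(H+E)$, and then
\begin{equation}\label{remainder}
|\cR|\leq C\left(1+E^{1/4}(H+E)^{3/4}\right).
\end{equation}

By scaling,
\[
\ep^{-9}\cD(V)=\int_0^L\Big(\omega^\ep\widetilde v+\frac12\phi^\ep\Big)\left(\cL^2\widetilde v-\p_r\widetilde v^2\right)\dd r .
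\]
On $(0,r_0)$ this integrand coincides with that of $I_1$. On $(r_0,L)$ we have $\omega^\ep=1$ and $\phi^\ep=-4r^{-3}$. Therefore
\[
\begin{split}
I_1-\ep^{-9}\cD(V)={}&\int_{r_0}^L\left(v\cL^2v-\widetilde v\cL^2\widetilde v\right)\dd r-\frac23\int_{r_0}^L\p_r\left(v^3-\widetilde v^3\right)\dd r\\
&-2\int_{r_0}^Lr^{-3}\left(\zeta\cL^2v-\cL^2\widetilde v\right)\dd r+2\int_{r_0}^Lr^{-3}\left(\zeta\p_rv^2-\p_r\widetilde v^2\right)\dd r .
\end{split}
\]
The second integral vanishes. The third involves the commutator of $\zeta$ and $\cL^2$, whose coefficients are smooth and supported in $[r_0,2r_0]$. After integration by parts it is bounded by $C\|v\|_{L^2(r_0,L)}$. The fourth is bounded by $C\|v\|_{H^1(r_0,L)}^2$. In the first integral we apply \eqref{pointwise} to $v$ and to $\widetilde v$. The boundary terms cancel at $r_0$ and vanish at $L$. Thus
\[
I_1-\ep^{-9}\cD(V)=\int_{r_0}^L\left(v_{rr}^2-\widetilde v_{rr}^2\right)\dd r+\cR=\int_0^L\omega^\ep(1-\zeta^2)|\cL v|^2\dd r+\cR .
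\]
In the same way
\[
\int_0^L\omega^\ep|\cL\widetilde v|^2\dd r=\int_0^L\omega^\ep\zeta^2|\cL v|^2\dd r+\cR .
\]
Since $\gamma<1$, these identities and \eqref{key_scaled} give
\[
I_1\geq\gamma H+100\,\ep^{-9}+\cR .
\]
On the other hand, by \eqref{phi_norm},
\[
|I_2|\leq H^{1/2}\left(E^{1/2}+C\ep^{-5/2}\right).
\]
Using \eqref{remainder} and Young's inequality we arrive at
\[
I_1+I_2\geq\frac\gamma2H+100\,\ep^{-9}-C\left(E+\ep^{-5}+1\right).
\]
The term $C\ep^{-5}$ is at most $\ep^{-9}$ plus a constant, and so \eqref{main_ineq} follows from \eqref{envelope}.

\bigskip\noindent
\emph{Step 3.} Deduce a bound on $\|\nabla u\|$.

\medskip
By \eqref{F_vs_E} we have $E\leq2\Phi+C\ep^{-5}$ at the maximiser. Absorbing $\ep^{-5}$ into $\ep^{-9}$ once more, we obtain from \eqref{main_ineq} that
\[
\frac{\rm d}{{\rm d}t}\Phi\leq2C_1\Phi+C .
\]
Fix $t_0\in(0,T_*)$. We apply Gronwall's inequality, and then \eqref{F_vs_E} with $\ep=r_0$, to get
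\begin{equation}\label{Y_bound}
Y(t):=\int_0^L\min(r,1)\,v^2\dd r\leq2\Phi(t)+C\leq C\left(1+|\Phi(t_0)|\right)\e^{2C_1(t-t_0)}
\end{equation}
for $t\in[t_0,T_*)$. If $L<\infty$ then $\|\nabla u\|^2\leq CY$, and the proof is complete.

If $L=\infty$ we multiply \eqref{eq_v} by $rv$ and integrate, which gives
\[
\frac12\frac{\rm d}{{\rm d}t}\int_0^\infty rv^2\dd r+\int_0^\infty r|\cL v|^2\dd r=-\int_0^\infty rv\,\cL v\dd r-\frac23\int_0^\infty v^3\dd r .
\]
Since $v$ vanishes at $r=0$, we have $|v|\leq K\min(r,1)^{1/2}$. Hence
\[
\int_0^\infty|v|^3\dd r\leq K^{3/2}\int_0^1(rv^2)^{3/4}\dd r+K\int_1^\infty v^2\dd r\leq K^{3/2}Y^{3/4}+KY .
\]
Both powers of $K$ are less than $2$, and so \eqref{holder} and Young's inequality yield
\[
\frac{\rm d}{{\rm d}t}\|\nabla u\|^2\leq C\left(\|\nabla u\|^2+Y^2+Y^3\right).
\]
By \eqref{Y_bound} and Gronwall's inequality, $\|\nabla u\|$ stays bounded on bounded time intervals. Thus $T_*=\infty$.
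\end{proof}

\subsection{The absorbing ball}\label{sec_absorbing}
On a disc the exponential growth in \eqref{Y_bound} can be removed by adding a second linear term, of the type used by \cite{NST}. Only the gradient can be expected to remain bounded, since $\frac{\rm d}{{\rm d}t}\int_\Omega u=\|\nabla u\|^2$.

\begin{theorem}[Absorbing ball]\label{thm_absorbing}
Let $L<\infty$. There exists a constant $C(L)$ such that every radial solution of \eqref{KSE}--\eqref{BC} satisfies
\[
\limsup_{t\to\infty}\|\nabla u(t)\|\leq C(L).
\]
\end{theorem}
\begin{proof}
We keep the notation of the previous proof, and we let $A:=C_1+2$. Given $\delta\in(0,L/3)$ choose $\theta\in C_0^\infty((0,L);[0,1])$ such that $\theta=1$ on $[\delta,L-\delta]$ and $|\p_r\theta|\leq C/\delta$. Let $\Theta(r):=Ar\theta(r)$. Then $\p_r\Theta=A$ on $[\delta,L-\delta]$. On the two remaining intervals we have $|\p_r\Theta-A|\leq C/\delta$, and also $v^2\leq\delta K^2$, because $v$ vanishes at $0$ and at $L$. By the remark following \eqref{holder}, $K^2\leq CH$. Hence
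\[
\int_0^Lv^2\,\p_r\Theta\dd r\geq A\int_0^Lv^2\dd r-C\delta K^2\geq AE-\gamma H,
\]
once $\delta$ is fixed sufficiently small, depending only on $L$.

The function $\Theta$ has compact support in $(0,L)$, and on this support $\omega^\ep$ is bounded from below uniformly in $\ep$. Testing \eqref{eq_v} with $\Theta$ therefore gives
\[
\frac{\rm d}{{\rm d}t}\int_0^L\Theta v\dd r\leq-\int_0^Lv^2\,\p_r\Theta\dd r+CE^{1/2}\leq-AE+\gamma H+CE^{1/2}.
\]
Let $\Psi:=\Phi+\int_0^L\Theta v\dd r$. From the last inequality, \eqref{main_ineq} and \eqref{F_vs_E} we obtain, for almost every $t$,
\[
\frac{\rm d}{{\rm d}t}\Psi\leq-2E-\ep^{-9}+C\left(E^{1/2}+1\right),\qquad
\Psi\leq\frac32E+C\left(\ep^{-5}+E^{1/2}\right).
\]
Thus $\frac{\rm d}{{\rm d}t}\Psi+\Psi\leq C$, and so $\limsup_{t\to\infty}\Psi(t)\leq C$. Finally, \eqref{F_vs_E} with $\ep=r_0$ shows that
\[
\Psi(t)\geq F(r_0,t)-CE(r_0,t)^{1/2}\geq\frac14E(r_0,t)-C .
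\]
Since $\|\nabla u(t)\|^2\leq CE(r_0,t)$, the claim follows.
\end{proof}

\section*{Conclusion}
We have shown that radial solutions of the two-dimensional KSE do not blow up, either on the plane or on a disc with Neumann conditions. The absorption argument differs in one respect from its use in Serrin-type criteria. There the threshold may be taken as small as one likes. Here it must also be large enough for the dissipation to exceed the fixed cost of the linear term in \eqref{l_bound}, which is why the constants in Proposition \ref{prop_key} had to be computed. These constants are specific to two dimensions, and we make no claim about radial solutions in higher dimensions.

Global regularity without symmetry remains open. Our argument depends on the fact that the nonlinear term conserves \eqref{1Denergy}, which allows the solution to be arbitrarily large outside the ball of radius $\ep$. We do not know of a substitute for this quantity for general solutions.

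\end{document}
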